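\documentclass[11pt,a4paper]{amsart}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\sphere}{\mathbb{S}}
\newcommand{\ball}{\mathbb{B}}
\newcommand{\origin}{o}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\inter}{int}
\DeclareMathOperator{\tr}{tr}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\title[Irreducible convex bodies in dimension three]{Mahler's theorem on irreducible convex domains fails in dimension three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A symmetric convex body is irreducible if every star body properly contained in it has a smaller critical determinant. Mahler proved in 1947 that every symmetric convex body in the plane contains an irreducible convex body with the same critical determinant. It is shown that this fails in dimension three, for an open set of bodies that accumulates at the ball. Consequently, a body can be inclusion minimal among the convex bodies of its critical determinant without being irreducible.
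\end{abstract}

\maketitle

\section{Introduction}

A convex body can often be made smaller without changing its critical determinant. Mahler's theory of irreducibility \cite{mahler46,mahler47} asks how far such a reduction can be carried, and what the resulting bodies look like.

Throughout the paper, all bodies are symmetric about the origin $\origin$. A \emph{star body} is a set $S=\{tu : u\in\sphere^{d-1},\ 0\leq t\leq\rho_S(u)\}$ whose radial function $\rho_S$ is even, positive and continuous. A \emph{convex body} is a convex star body. A lattice $\Lambda\subset\RR^d$ is \emph{admissible} for $S$ if $\Lambda\cap\inter S=\{\origin\}$, and the \emph{critical determinant} of $S$ is
\[
\Delta(S)=\min\{\det\Lambda : \Lambda\text{ is admissible for }S\}.
\]
Lattices attaining the minimum are called \emph{critical}. For a convex body $K$, they are the lattices of the densest lattice packings of $\tfrac12K$. We call a point of $\partial K$ a \emph{contact point} if it belongs to some critical lattice of $K$.

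There are two ways for a convex body $K$ to be minimal. Following Mahler, $K$ is \emph{irreducible} if $\Delta(S)<\Delta(K)$ for all star bodies $S\subsetneq K$. We say that $K$ is \emph{convex-minimal} if this inequality holds for all convex bodies $S\subsetneq K$.

Mahler \cite[Theorem 1]{mahler47} proved that every planar convex body contains an irreducible \emph{convex} body with the same critical determinant. In the plane, convexity is therefore no obstacle to the reduction, and the two notions of minimality agree. The question whether this persists in higher dimensions goes back to that period, see \cite{ollerenshaw,woods} and the account of reducibility in \cite{gruberlekkerkerker}. To our knowledge it has remained open. We answer it in the negative.

\begin{theorem}[Theorem \ref{thm:robust} and Corollary \ref{cor:open}]
\label{thm:main}
There is a convex body $K\subset\RR^3$ such that every convex body $L\subseteq K$ with $\Delta(L)=\Delta(K)$ has a boundary point which is not a contact point of $L$. In particular, $K$ contains no irreducible convex body with the same critical determinant.

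The bodies $K$ with this property include an open set, in the Hausdorff metric, whose closure contains the unit ball.
\end{theorem}

By openness, $K$ may be chosen to be a polytope, or to be smooth with positive curvature. Every convex body contains a convex-minimal body with the same critical determinant (Proposition \ref{prop:existence}), so the theorem separates the two notions.

\begin{corollary}
\label{cor:main}
In $\RR^3$ there are convex-minimal bodies, arbitrarily close to the unit ball, that are not irreducible.
\end{corollary}

The example is explicit. If we flatten the ball at a pair of antipodal poles, its critical determinant drops. To first order, the loss is made up by raising a ridge along the corresponding equator. We do this for two pairs of poles, so that two ridges cross. If every boundary point of $L$ were a contact point, then the height of $\partial L$ above the sphere near the crossing would be, to first order, the maximum of two ridge profiles. Such a maximum has an inward crease, which a convex surface cannot have.

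The construction is three-dimensional. It rules out an extension of Mahler's theorem to general $d$, but it does not decide the individual dimensions $d\geq4$, see Section \ref{sec:higher}.

\subsection*{Related concepts}

If both convexity and the continuity of the radial function are given up, the reduction can always be completed. Rogers \cite{rogers} showed that every closed bounded star set contains an irreducible star set with the same critical determinant.

In the plane, Mahler's theorem is the basis of the structure theory of critical lattices. Kleinbock, Rao and Sathiamurthy \cite{krs} use it to show that the critical lattices of a planar convex body other than a parallelogram form a closed subset of an embedded circle. A key fact there is that all boundary points of a convex-minimal planar body are contact points. Theorem \ref{thm:main} shows that this fact is lost in dimension three. It survives in all dimensions for extreme points (Proposition \ref{prop:contact}).

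Convex-minimal bodies also matter in the search for the worst packing shapes, because every local minimizer of the lattice packing density is convex-minimal. Kallus \cite{kallus} proved that the three-dimensional ball is such a local minimizer. His first order estimate for the critical determinant of a nearly spherical body is the closest precursor of our analysis, and Lemma \ref{lem:linear} is a two-sided version of it.

Finally, one can fix the lattice and ask for inclusion minimal bodies of given lattice width or covering radius. These are polytopes \cite{codenottifreyer,cfk}. In our setting the lattice varies, and the ball shows that minimal bodies can be smooth.

\subsection*{Outline}
Section \ref{sec:minimal} relates the two notions of minimality to contact points in any dimension. In Section \ref{sec:ball} we determine the critical determinant of a nearly spherical body in $\RR^3$ to first order, and derive a necessary condition for its contact points. Section \ref{sec:example} contains the construction and the proof of Theorem \ref{thm:main}.

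\section{Minimal bodies and contact points}
\label{sec:minimal}

We will repeatedly use Mahler's compactness theorem \cite[Chapter V]{cassels}: a sequence of lattices with bounded determinants, all admissible for one fixed ball, has a convergent subsequence. Note also that $\Delta$ is monotone and homogeneous of degree $d$. Hence it is continuous on convex bodies.

\begin{proposition}
\label{prop:existence}
Every convex body $K\subset\RR^d$ contains a convex-minimal body $L$ with $\Delta(L)=\Delta(K)$.
\end{proposition}

\begin{proof}
Let $R$ be the circumradius of $K$. A convex body $L\subseteq K$ with inradius $r$ lies in a box with half side lengths $r,R,\dots,R$, so $\Delta(L)\leq rR^{d-1}$. Thus the convex bodies $L\subseteq K$ with $\Delta(L)=\Delta(K)$ all contain a fixed ball. By Blaschke's selection theorem they form a compact family. A member of least volume is convex-minimal.
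\end{proof}

The next lemma is a standard compactness argument. It says that a boundary point which cannot be removed is a contact point.

\begin{lemma}
\label{lem:local}
Let $K\subset\RR^d$ be a convex body and $p\in\partial K$. Suppose that there are star bodies $S_j\subset K$ with $\Delta(S_j)<\Delta(K)$, and numbers $r_j\to0$, such that every point of $K\setminus S_j$ is within distance $r_j$ of $\{p,-p\}$. Then $p$ is a contact point of $K$.
\end{lemma}

\begin{proof}
Let $\Lambda_j$ be critical for $S_j$. It is not admissible for $K$, so it has a point in $\inter K\setminus\inter S_j$. By symmetry, it has a point within distance $r_j$ of $p$. For large $j$ the bodies $S_j$ contain a fixed ball. Hence a subsequence of $(\Lambda_j)$ converges to a lattice $\Lambda$ with $p\in\Lambda$ and $\det\Lambda\leq\Delta(K)$. Every point of $\inter K$ has a neighbourhood that lies in $S_j$ for all large $j$. Therefore $\Lambda$ is admissible for $K$, and so it is critical.
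\end{proof}

The first part of the following statement is due to Mahler \cite{mahler46}. For the other two we cut off caps at exposed points, as is done for covering bodies in \cite[Lemma 2.2]{cfk}.

\begin{proposition}
\label{prop:contact}
Let $K\subset\RR^d$ be a convex body.
\begin{enumerate}[(i)]
\item If $K$ is irreducible, every boundary point of $K$ is a contact point.
\item If $K$ is convex-minimal, every extreme point of $K$ is a contact point.
\item If $K$ is convex-minimal and strictly convex, then it is irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
For (i), let $p\in\partial K$. Lower $\rho_K$ by even continuous bump functions centred at $\pm p/|p|$ whose heights and radii tend to zero, and apply Lemma \ref{lem:local}.

For (ii), first let $p$ be exposed, say the unique maximizer of $\langle\cdot,u\rangle$ on $K$. The convex bodies
\[
S_j=\{x\in K : |\langle x,u\rangle|\leq(1-\tfrac1j)\langle p,u\rangle\},\qquad j\geq2,
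\]
satisfy the hypotheses of Lemma \ref{lem:local}. So $p$ is a contact point. The set of contact points is closed by Mahler's compactness theorem, and every extreme point is a limit of exposed points \cite[Theorem 1.4.7]{schneider}.

For (iii), a star body $S\subsetneq K$ misses a neighbourhood of some pair of boundary points $\pm p$. Since $p$ is exposed, $S$ lies in one of the bodies $S_j$ above. Hence $\Delta(S)\leq\Delta(S_j)<\Delta(K)$.
\end{proof}

\section{Critical lattices of nearly spherical bodies}
\label{sec:ball}

From now on $d=3$, and $\ball$ is the unit ball. For orthonormal vectors $p,q$ we define the \emph{frame}
\begin{equation}
\label{eq:frame}
X(p,q)=\{\pm p,\pm q\}\cup\Big\{\pm\tfrac12p\pm\tfrac12q\pm\tfrac1{\sqrt2}\,p\times q\Big\},
\end{equation}
where all signs are independent. The frames are the rotated copies of the set
\[
\{(\pm e_i\pm e_j)/\sqrt2 : 1\leq i<j\leq3\}.
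\]
A frame $X$ consists of the six pairs of shortest vectors of a face-centred cubic lattice $\Lambda_X$. All other non-zero vectors of $\Lambda_X$ have length at least $\sqrt2$. By the theorem of Gauss on ternary forms, $\Delta(\ball)=1/\sqrt2$ and the critical lattices of $\ball$ are exactly the lattices $\Lambda_X$ \cite[Chapter II]{cassels}.

The symmetry group of a frame is transitive on its vectors. Hence every frame containing $p$ has the form $X(p,q)$. We call $\pm q$ the \emph{orthogonal pair} of $p$. The remaining four pairs have inner product $\pm\frac12$ with $p$, and we call them its \emph{oblique pairs}.

For an even continuous function $f$ on $\sphere^2$ we write
\[
f[X]=\sum_{\pm x\in X}f(x),\qquad m(f)=\min_X f[X],
\]
where the sum has one term for each of the six pairs.

If $A=(a_{ij})$ is a symmetric matrix and $x=(e_i\pm e_j)/\sqrt2$, then $\langle Ax,x\rangle=\frac12(a_{ii}+a_{jj})\pm a_{ij}$. It follows that, for any frame $X$, the six numbers $\langle Ax,x\rangle$ can be prescribed arbitrarily, and that
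\begin{equation}
\label{eq:perfect}
\sum_{\pm x\in X}\langle Ax,x\rangle=2\tr A,\qquad \|A\|\leq C\max_{x\in X}|\langle Ax,x\rangle|
\end{equation}
with an absolute constant $C$. Here $\|A\|$ is the operator norm.

In the two lemmas below, $M\geq1$ is fixed and $\delta>0$ is sufficiently small in terms of $M$. Implied constants depend only on $M$.

\begin{lemma}
\label{lem:inradius}
Let $L\subseteq(1+M\delta^2)\ball$ be a convex body with $\Delta(L)\geq(1-M\delta^2)\Delta(\ball)$. Then $(1-8M\delta^2)\ball\subseteq L$.
\end{lemma}

\begin{proof}
Otherwise, the support function of $L$ satisfies $h_L(p)\leq1-8M\delta^2$ for some unit vector $p$. Take a frame $X\ni p$ and a symmetric matrix $A$ with $\langle Ap,p\rangle=-8M\delta^2$ and $\langle Ax,x\rangle=M\delta^2$ on the other five pairs. Then $\|A\|=O(\delta^2)$, and $\langle(I+A)x,x\rangle\geq h_L(x)$ for all $x\in X$. The remaining non-zero vectors of $(I+A)\Lambda_X$ have length at least $\sqrt2-O(\delta^2)$. So this lattice is admissible for $L$. However, \eqref{eq:perfect} gives
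\[
\det(I+A)=1-\tfrac32M\delta^2+O(\delta^4)<1-M\delta^2,
\]
a contradiction.
\end{proof}

The upper bound in part (ii) of the next lemma is essentially contained in \cite[Section 3]{kallus}, as is the fact that the critical lattices are within $O(\delta^2)$ of those of the ball. We give the full argument, since we need the error terms and part (iii).

\begin{lemma}
\label{lem:linear}
Let $L$ be a convex body with $\rho_L=1+\delta^2f$, where $|f|\leq M$. Then the following hold.
\begin{enumerate}[(i)]
\item $|f(u)-f(v)|=O(|u-v|/\delta)$ for all $u,v\in\sphere^2$.
\item $\Delta(L)/\Delta(\ball)=1+\frac12\delta^2m(f)+O(\delta^3)$.
\item If $\rho_L(u)u$ is a contact point of $L$, there is a frame $X\ni u$ with $f[X]\leq m(f)+O(\delta)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\|\cdot\|_L$ be the norm with unit ball $L$, so that $\|u\|_L=1/\rho_L(u)$ on $\sphere^2$.

Part (i) is trivial if $|u-v|\geq\delta$, so assume that $|u-v|<\delta$. Choose $y$ in the polar body of $L$ with $\langle u,y\rangle=\|u\|_L$. Then $|y|\leq1+O(\delta^2)$ and $\langle u,y\rangle\geq1-O(\delta^2)$, whence $|y-u|=O(\delta)$. Therefore
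\[
\|u\|_L-\|v\|_L\leq\langle u-v,y\rangle=\langle u-v,y-u\rangle+\tfrac12|u-v|^2=O(\delta|u-v|).
\]
Exchanging $u$ and $v$, we obtain $|\rho_L(u)-\rho_L(v)|=O(\delta|u-v|)$. This is (i).

We record a consequence. Let $A$ be symmetric with $\|A\|=O(\delta^2)$, and let $x\in\sphere^2$. The vector $(I+A)x$ has length $1+\langle Ax,x\rangle+O(\delta^4)$, and its direction is within $O(\delta^2)$ of $x$. Thus (i) yields
\begin{equation}
\label{eq:gauge}
\|(I+A)x\|_L=1+\langle Ax,x\rangle-\delta^2f(x)+O(\delta^3).
\end{equation}

For the upper bound in (ii), take a frame $X$ with $f[X]=m(f)$. Choose a symmetric $A$ with $\langle Ax,x\rangle=\delta^2f(x)$ for all $x\in X$. By \eqref{eq:gauge}, a dilate of $(I+A)\Lambda_X$ by a factor $1+O(\delta^3)$ is admissible for $L$. Since $\tr A=\frac12\delta^2m(f)$, we get
\begin{equation}
\label{eq:upper}
\Delta(L)/\Delta(\ball)\leq1+\tfrac12\delta^2m(f)+O(\delta^3).
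\end{equation}

Now let $\Lambda$ be any critical lattice of $L$. It is admissible for $(1-M\delta^2)\ball$, and $\det\Lambda\leq(1+M\delta^2)^3\Delta(\ball)$. By Mahler's compactness theorem, any sequence of such lattices with $\delta\to0$ has a subsequence converging to a critical lattice of $\ball$. Using the polar decomposition, we can therefore write
\[
\Lambda=(I+A)\Lambda_X,
\]
where $X$ is a frame, $A$ is symmetric, and $\|A\|\to0$ as $\delta\to0$, uniformly in $L$ and $\Lambda$.

Put $\tau=\delta^2+\|A\|^2$. Squaring $|(I+A)x|\geq1-M\delta^2$ gives $\langle Ax,x\rangle\geq-O(\tau)$ for all $x\in X$. The bound on the determinant gives $\tr A\leq O(\tau)$. By \eqref{eq:perfect}, all six numbers $\langle Ax,x\rangle$ are $O(\tau)$ in absolute value, and $\|A\|=O(\tau)$. As $\|A\|\to0$, this implies $\|A\|=O(\delta^2)$.

We may now apply \eqref{eq:gauge}. Since $\Lambda$ is admissible, $\langle Ax,x\rangle\geq\delta^2f(x)-O(\delta^3)$ for all $x\in X$. Hence
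\begin{equation}
\label{eq:lower}
\Delta(L)/\Delta(\ball)=\det(I+A)\geq1+\tfrac12\delta^2f[X]-O(\delta^3).
\end{equation}
Together, \eqref{eq:upper} and \eqref{eq:lower} prove (ii), and they show that $f[X]\leq m(f)+O(\delta)$.

For (iii), choose $\Lambda$ to contain $\rho_L(u)u$. This vector has length close to $1$, so it equals $(I+A)x$ for some $x\in X$. Then $|u-x|=O(\delta^2)$. Apply to $X$ a rotation through an angle $O(\delta^2)$ that takes $x$ to $u$. By (i), this changes $f[X]$ by $O(\delta)$.
\end{proof}

\section{A ball with two crossing ridges}
\label{sec:example}

Fix the unit vectors
\[
a_1=(1,0,0),\qquad a_2=\tfrac1{\sqrt2}(1,1,0),\qquad c=(0,0,1).
\]
We refer to $\pm a_1$ and $\pm a_2$ as the \emph{poles}. The two equators $\sphere^2\cap a_i^\perp$ cross at $\pm c$. For small $\delta>0$ we define
\begin{equation}
\label{eq:body}
\begin{split}
H_\delta&=\conv\Big(\ball\,\cup\,(1+2\delta^2)(\ball\cap a_1^\perp)\,\cup\,(1+2\delta^2)(\ball\cap a_2^\perp)\Big),\\
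K_\delta&=\{x\in H_\delta : |\langle x,a_i\rangle|\leq1-\delta^2\text{ for }i=1,2\},
\end{split}
\end{equation}
and we write $\rho_{K_\delta}=1+\delta^2k$. A unit vector $u$ is called \emph{free} if $|\langle u,a_i\rangle|\geq2\delta$ for $i=1,2$. The next lemma shows that the ridges do not reach the free directions, and that they are high enough to compensate for the flattened poles.

\begin{lemma}
\label{lem:body}
For all sufficiently small $\delta$, the following hold.
\begin{enumerate}[(i)]
\item $-1\leq k\leq2$ and $k(a_1)=k(a_2)=-1$.
\item $k(u)\leq0$ for every free vector $u$.
\item $\Delta(K_\delta)\geq(1-O(\delta^3))\Delta(\ball)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $(1-\delta^2)\ball\subseteq K_\delta\subseteq(1+2\delta^2)\ball$, and $(1-\delta^2)a_i$ lies on one of the cutting planes. This gives (i).

If $u$ is free, then
\[
\rho_{K_\delta}(u)\leq h_{H_\delta}(u)\leq\max\big\{1,\,(1+2\delta^2)\sqrt{1-4\delta^2}\big\}=1,
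\]
which is (ii).

For (iii), by Lemma \ref{lem:linear} it is enough to show that $k[X]\geq-O(\delta^2)$ for every frame $X$. We may assume that $k(p)<0$ for some $p\in X$. Since $\ball\subset H_\delta$, the boundary point of $K_\delta$ in direction $p$ lies on a cutting plane. Thus $\rho_{K_\delta}(p)=(1-\delta^2)/\cos\alpha$, where $\alpha$ is the angle between $p$ and a pole $\pm a_i$, and $\cos\alpha>1-\delta^2$. Writing $\alpha=t\delta$, we have $0\leq t<\frac32$ and
\begin{equation}
\label{eq:dent}
k(p)\geq-1+\tfrac12t^2-O(\delta^2).
\end{equation}
In particular, $k$ is negative only within distance $O(\delta)$ of the poles. Inner products between poles are $\pm1$ or $\pm1/\sqrt2$, whereas inner products between different pairs of a frame are $0$ or $\pm\frac12$. Hence $k\geq0$ on the other five pairs of $X$.

Let $\pm q$ be the orthogonal pair of $p$. The angle $\theta$ between $q$ and the plane $a_i^\perp$ is at most $\alpha$. Let $q_0$ be the unit vector of $a_i^\perp$ closest to $q$. In the plane spanned by $q_0$ and $a_i$, the two tangent segments from $(1+2\delta^2)q_0$ to the unit circle lie in $H_\delta$. They touch the circle at the angle
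\[
\beta=\arccos\frac1{1+2\delta^2}=2\delta+O(\delta^3)>\alpha
\]
from $q_0$. One of them meets the ray through $q$ in the point $q/\cos(\beta-\theta)$. This point belongs to $K_\delta$, because $|\langle q,a_j\rangle|\leq1/\sqrt2+O(\delta)$ for $j=1,2$. Consequently,
\begin{equation}
\label{eq:ridge}
k(q)\geq\frac{(\beta-\alpha)^2}{2\delta^2}\geq\tfrac12(2-t)^2-O(\delta^2).
\end{equation}
Adding \eqref{eq:dent} and \eqref{eq:ridge}, we find $k[X]\geq(t-1)^2-O(\delta^2)$.
\end{proof}

We prove the main result in a form that allows small errors, both in the inclusion and in the critical determinant.

\begin{theorem}
\label{thm:robust}
There is an $\eta>0$ such that the following holds for all $0<\delta<\eta$. If $L$ is a convex body with
\[
L\subseteq(1+\eta\delta^2)K_\delta\qquad\text{and}\qquad\Delta(L)\geq(1-\eta\delta^2)\Delta(K_\delta),
\]
then some boundary point of $L$ is not a contact point of $L$.
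\end{theorem}

\begin{proof}
Suppose not. Then there are sequences $\eta_n\to0$ and $0<\delta_n<\eta_n$, and convex bodies $L_n$ satisfying the two conditions, such that every boundary point of $L_n$ is a contact point. We suppress the index $n$, and all limits refer to $n\to\infty$.

Write $\rho_L=1+\delta^2f$. By Lemma \ref{lem:body}, for large $n$ we may apply Lemma \ref{lem:inradius} with $M=3$. So $|f|\leq24$, and Lemma \ref{lem:linear} applies to $L$. The inclusion gives $f\leq k+o(1)$ uniformly on the sphere. Hence
\begin{equation}
\label{eq:free}
f(a_i)\leq-1+o(1),\qquad f(u)\leq o(1)\quad\text{for all free }u.
\end{equation}
Since $\Delta(L)\geq(1-o(\delta^2))\Delta(\ball)$, Lemma \ref{lem:linear}(ii) shows that
\begin{equation}
\label{eq:all}
f[X]\geq-o(1)\quad\text{for all frames }X.
\end{equation}
A fixed frame that avoids both equators consists of free vectors for large $n$. Thus $m(f)\leq o(1)$, and Lemma \ref{lem:linear}(iii) shows that
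\begin{equation}
\label{eq:some}
\text{every }u\in\sphere^2\text{ lies in a frame }X\text{ with }f[X]\leq o(1).
\end{equation}
All three estimates are uniform in $u$ and $X$. We show in four steps that they are incompatible with the convexity of $L$.

\medskip
\noindent\emph{Step 1: a lower bound away from the poles.} We claim that, uniformly in $u\in\sphere^2$,
\begin{equation}
\label{eq:away}
f(u)\geq-o(1)\quad\text{if }|u\times a_i|\geq10\delta\text{ for }i=1,2.
\end{equation}
By \eqref{eq:free} and \eqref{eq:all}, it suffices to find a frame through $u$ whose other five pairs are free.

Parametrize the unit circle of $u^\perp$ by arc length as $w(\psi)$, with $\psi$ taken modulo $2\pi$. Put $\sigma_i=|u\times a_i|$. Then $\langle w(\psi),a_i\rangle=\sigma_i\cos(\psi-\varphi_i)$ for some phase $\varphi_i$. If $w(\psi)$ is not free, then $|\cos(\psi-\varphi_i)|<\frac15$ for some $i$. This excludes a set of parameters of measure at most $8\arcsin\frac15<2$.

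By \eqref{eq:frame}, each oblique pair of $u$ in $X(u,w(\psi))$ has a representative
\[
x(\psi)=\tfrac12u+\tfrac{\sqrt3}2\,w(\psi+\psi_0),
\]
where $\psi_0$ is a constant. Its inner product with $a_i$ is
\[
\tfrac12\langle u,a_i\rangle+\tfrac{\sqrt3}2\,\sigma_i\cos(\psi+\psi_0-\varphi_i).
\]
If $\sigma_i\leq\frac14$, the absolute value of this number is at least $(\sqrt{15}-\sqrt3)/8>2\delta$. If $\sigma_i>\frac14$, the absolute value is below $2\delta$ only when the cosine lies in an interval of length $O(\delta)$. This excludes a set of parameters of measure $O(\sqrt\delta)$. For large $n$ the excluded sets have total measure less than $2\pi$, which proves \eqref{eq:away}.

\medskip
\noindent\emph{Step 2: rescaling at the crossing and at the poles.} For $y\in c^\perp$ and $z\in a_i^\perp$ set
\[
u(y)=\frac{c+\delta y}{|c+\delta y|},\qquad p_i(z)=\frac{a_i+\delta z}{|a_i+\delta z|}.
\]
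By Lemma \ref{lem:linear}(i), the functions $f(u(y))$ and $f(p_i(z))$ are uniformly bounded and uniformly Lipschitz. By the Arzel\`a--Ascoli theorem, we may assume that they converge locally uniformly to Lipschitz functions
\[
F\colon c^\perp\to\RR\qquad\text{and}\qquad G_i\colon a_i^\perp\to\RR,\quad i=1,2.
\]
The function
\[
y\mapsto\frac{\|c+\delta y\|_L-1}{\delta^2}=\frac1{\delta^2}\left(\frac{\sqrt{1+\delta^2|y|^2}}{1+\delta^2f(u(y))}-1\right)
\]
is convex. Hence so is its limit $\frac12|y|^2-F(y)$. It follows that
\begin{equation}
\label{eq:semiconcave}
F(y+v)+F(y-v)-2F(y)\leq|v|^2\quad\text{for all }y,v\in c^\perp.
\end{equation}

For fixed $z$, the vector $p_i(z)$ is free for large $n$. So \eqref{eq:free} gives $G_i\leq0$ and $G_i(\origin)\leq-1$. Together with \eqref{eq:away}, this shows that $G_i(z)=0$ for $|z|>10$. We define the \emph{ridge profiles}
\[
g_i(t)=\max\{-G_i(z) : z\in a_i^\perp,\ \langle z,c\rangle=-t\},\qquad t\in\RR.
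\]
They are Lipschitz functions, and they satisfy
\begin{equation}
\label{eq:profiles}
g_i\geq0,\qquad g_i(0)\geq1,\qquad g_i(t)=0\ \text{ for }|t|>10.
\end{equation}

\medskip
\noindent\emph{Step 3: the shape of the crossing.} We claim that
\begin{equation}
\label{eq:max}
F(y)=\max\big\{g_1(\langle y,a_1\rangle),\ g_2(\langle y,a_2\rangle)\big\}\quad\text{for all }y\in c^\perp.
\end{equation}
Fix $y$. Both inequalities use the identity
\begin{equation}
\label{eq:orth}
\langle c+\delta y,\,a_i+\delta z\rangle=\delta\big(\langle y,a_i\rangle+\langle z,c\rangle\big)+\delta^2\langle y,z\rangle.
\end{equation}

For the lower bound, fix $i$ and a vector $z\in a_i^\perp$ with $\langle z,c\rangle=-\langle y,a_i\rangle$. By \eqref{eq:orth}, there is a unit vector $p$ orthogonal to $u(y)$ with $|p-p_i(z)|=O(\delta^2)$. Lemma \ref{lem:linear}(i) gives $f(p)\to G_i(z)$. The oblique pairs of $u(y)$ in the frame $X(u(y),p)$ converge to
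\[
\pm\tfrac12c\pm\tfrac12a_i\pm\tfrac1{\sqrt2}\,c\times a_i.
\]
These limits have inner product $\pm\frac12$ with $a_i$, and inner product $\pm\frac1{2\sqrt2}\pm\frac12\neq0$ with $a_j$ for $j\neq i$. So the oblique pairs are free for large $n$. Now \eqref{eq:free} and \eqref{eq:all} yield $F(y)+G_i(z)\geq0$. Maximizing over $z$, we obtain $F(y)\geq g_i(\langle y,a_i\rangle)$.

For the upper bound, use \eqref{eq:some} to choose a frame $X=X(u(y),p)$ with $f[X]\leq o(1)$. The inner products of the oblique pairs of $u(y)$ with $c$ tend to $\pm\frac12$, while the poles are orthogonal to $c$. Hence \eqref{eq:away} applies to these four pairs, and
\begin{equation}
\label{eq:pair}
f(u(y))+f(p)\leq o(1).
\end{equation}
If the hypothesis of \eqref{eq:away} holds for $p$ along a subsequence, then $F(y)\leq0$. This suffices, because $g_i\geq0$.

Otherwise, there is an $i$ such that $|p\times a_i|<10\delta$ along a subsequence. After changing the sign of $p$ if necessary, we can write $p=p_i(z_n)$ with $(z_n)$ bounded. Passing to a further subsequence, we have $z_n\to z$. Since $p$ is orthogonal to $u(y)$, dividing \eqref{eq:orth} by $\delta$ gives $\langle z,c\rangle=-\langle y,a_i\rangle$ in the limit. Now \eqref{eq:pair} yields
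\[
F(y)\leq-G_i(z)\leq g_i(\langle y,a_i\rangle).
\]
This proves \eqref{eq:max}.

\medskip
\noindent\emph{Step 4: the crease.} By \eqref{eq:profiles}, there is an interval at whose endpoints $g_1$ takes the values $1$ and $0$, and in whose interior $0<g_1<1$. Since $g_1$ is Lipschitz, there is an interior point $s_0$ of this interval at which $g_1$ is differentiable and $g_1'(s_0)\neq0$. Put $\lambda=g_1(s_0)\in(0,1)$. By \eqref{eq:profiles} and continuity, there is also a $t_0$ with $g_2(t_0)=\lambda$.

Choose $y_0\in c^\perp$ with $\langle y_0,a_1\rangle=s_0$ and $\langle y_0,a_2\rangle=t_0$. The vector $v=(1,-1,0)$ satisfies $\langle v,a_1\rangle=1$ and $\langle v,a_2\rangle=0$. By \eqref{eq:max},
\[
F(y_0+hv)=\max\{g_1(s_0+h),\lambda\}\quad\text{for all }h\in\RR.
\]
Therefore, as $h\downarrow0$,
\[
F(y_0+hv)+F(y_0-hv)-2F(y_0)=|g_1'(s_0)|\,h+o(h).
\]
By \eqref{eq:semiconcave}, the left hand side is at most $2h^2$. This contradiction completes the proof.
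\end{proof}

\begin{corollary}
\label{cor:open}
Let $\eta$ be as in Theorem \ref{thm:robust} and let $0<\delta<\eta$. Let $K$ be a convex body with
\begin{equation}
\label{eq:nbhd}
(1-\tfrac13\eta\delta^2)K_\delta\subseteq K\subseteq(1+\eta\delta^2)K_\delta.
\end{equation}
Then every convex body $L\subseteq K$ with $\Delta(L)=\Delta(K)$ has a boundary point that is not a contact point. In particular, no such $L$ is irreducible.
\end{corollary}

\begin{proof}
We have
\[
\Delta(L)\geq(1-\tfrac13\eta\delta^2)^3\Delta(K_\delta)\geq(1-\eta\delta^2)\Delta(K_\delta),
\]
so Theorem \ref{thm:robust} applies. The last assertion follows from Proposition \ref{prop:contact}(i).
\end{proof}

The bodies satisfying \eqref{eq:nbhd} form a neighbourhood of $K_\delta$, and $K_\delta\to\ball$ as $\delta\to0$. This proves Theorem \ref{thm:main}.

For Corollary \ref{cor:main}, use Proposition \ref{prop:existence} to choose a convex-minimal body $L_\delta\subseteq K_\delta$ with $\Delta(L_\delta)=\Delta(K_\delta)$. It is not irreducible by Corollary \ref{cor:open}, and $L_\delta\to\ball$ by Lemmas \ref{lem:inradius} and \ref{lem:body}.

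Proposition \ref{prop:contact}(iii) gives one more consequence. If $K$ satisfies \eqref{eq:nbhd}, then every convex-minimal body in $K$ with the same critical determinant has a segment in its boundary, even when $K$ itself is strictly convex.

\subsection{A remark on higher dimensions}
\label{sec:higher}

The proof relies on the fact that flattening a single pair of poles of the three-dimensional ball lowers $\Delta$ to first order in the depth of the cut. This is what gives Lemma \ref{lem:inradius} and the lower bound \eqref{eq:away}. For the balls of dimensions $4$ and $5$ the loss is only of second order, and in dimensions $6$, $7$, $8$ and $24$ a small cut causes no loss at all \cite{kallus}. Nor does the result pass formally to Cartesian products, since the critical determinant is not multiplicative in general \cite{gargava}. We expect that Mahler's theorem fails in every dimension $d\geq4$ as well, but we have not proved this.

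\end{document}
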